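\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\ul}{\underline}
\newcommand{\la}{\lambda}
\newcommand{\sle}{\widehat{\mathfrak{sl}}_e}
\newcommand{\slinf}{\mathfrak{sl}_\infty}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\title[Unitary RCA representations and Whittaker vectors]{Restriction of unitary representations of rational Cherednik algebras and Whittaker vectors}
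\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Norton's two theorems on unitary representations of type $B$ rational Cherednik algebras, without using the classification of these representations. First, we read off the finite-dimensional ones from the defining relations. Second, we construct a positive definite contravariant form on the parabolic restriction of a unitary representation, as a limit of inner products of Whittaker vectors. The construction is the same for every complex reflection group and every parabolic subgroup, so it proves Etingof's conjecture on restriction of unitary representations. Third, we deduce Norton's vanishing and irreducibility statements from a single norm computation in type $A$.
\end{abstract}

\maketitle

\section{Motivation and statement of results}

\subsection{Motivation}
An irreducible representation in the category $\cO_c(W)$ of a rational Cherednik algebra is called unitary when its contravariant Hermitian form is positive definite. Such representations were classified for $S_n$ in \cite{ES} and for $G(\ell,1,n)$ by Griffeth \cite{Griffeth}. For $W=B_n$, Norton \cite{Norton} determined which of them are finite-dimensional and how they behave under two of the restriction functors of Bezrukavnikov and Etingof \cite{BE}. Her method is to go through the cases of Griffeth's classification and to compute, in each case, the operators of two crystals on the level $2$ Fock space.

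In this paper we work with the Hermitian form itself. The classification, the combinatorial rules for the crystals and the division into cases then all become unnecessary.

Fix integers $n\geq1$, $e\geq 2$ and $s$, and put $\ul s=(0,s)$. As in \cite{Norton}, $\cO_{e,\ul s}(n)$ is the category $\cO$ for $B_n$ at the parameters $c=\frac1e$ and $d=-\frac12+\frac se$. Its irreducible objects $L(\ul\la)$ are indexed by the bipartitions $\ul\la$ of $n$.

\subsection{Finite-dimensional unitary representations}
The first of Norton's theorems is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Norton}}]\label{thm:fd}
The representation $L(\ul\la)\in\cO_{e,\ul s}(n)$ is unitary and finite-dimensional exactly when there is a rectangle $\la$, with $r$ rows and $q$ columns, such that
\begin{enumerate}
\item $\ul\la=(\la,\emptyset)$ and $r-q=s-e$, or
\item $\ul\la=(\emptyset,\la)$ and $r-q=-s$.
\end{enumerate}
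\end{theorem}

Norton points out that this also follows from results of Etingof--Stoica \cite[Proposition 4.1]{ES} and Montarani \cite{Montarani}. Section \ref{sec:fd} is a direct version of that route, included for completeness, and we claim no new idea there.

\subsection{Parabolic restriction}
Our main concern is the second theorem. Write $\Res^W_{W'}$ for the parabolic restriction functor, and $\Res^n_{n-1}$ for $\Res^{B_n}_{B_{n-1}}$.

\begin{theorem}[{\cite[Theorem 1.3]{Norton}}]\label{thm:B}
Suppose that $L(\ul\la)\in\cO_{e,\ul s}(n)$ is unitary.
\begin{enumerate}
\item The representation $\Res^n_{n-1}L(\ul\la)$ is unitary or $0$.
\item If the depth of $\ul\la^t$ in the $\slinf$-crystal is nonzero, then $\Res^n_{n-1}L(\ul\la)=0$, and $\Res^{B_n}_{B_{n-e}\times S_e}L(\ul\la)$ is unitary and irreducible.
\end{enumerate}
\end{theorem}

The assertions about unitarity are special cases of a conjecture of Etingof \cite[Conjecture 1.2]{Norton}. It turns out to be easier to prove the whole conjecture.

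\begin{theorem}\label{thm:main}
Let $W$ be a complex reflection group, $W'$ a parabolic subgroup, and $L\in\cO_c(W)$ a unitary irreducible representation. Then $\Res^W_{W'}L$ has a positive definite contravariant form. In particular, it is a (possibly empty) direct sum of unitary irreducible representations.
\end{theorem}

Here is the idea. Let $b$ be a point with stabilizer $W'$. For each $t>0$, the dual of $\Res^W_{W'}L$ can be realized on generalized eigenvectors of the Dunkl operators, or \emph{Whittaker vectors}, attached to the point $tb$. These vectors have finite norm, so each $t$ gives a positive definite form. It fails to be contravariant only because of terms coming from the reflections outside $W'$, and those terms die out as $t\to\infty$.

The only result quoted in this argument is the construction of $\Res$ in \cite{BE}. For Theorem \ref{thm:B}(2) we also need the general facts on supports and Heisenberg functors listed in Section \ref{sec:B}. None of them concerns unitarity, and Norton's proof relies on the same theory.

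We know of no earlier proof of Theorem \ref{thm:main}. Besides \cite{Norton}, the closest work is that of Shelley-Abrahamson \cite{SA}, who used the Dunkl weight function and semiclassical analysis to show that the KZ functor of a Coxeter group preserves signatures. Several of our ingredients are borrowed. The description of restriction by Whittaker vectors comes from \cite[Sections 3.4--3.5]{BE}. These vectors are analogues of the coherent states of the harmonic oscillator. Obtaining a limit from an integrable derivative is Cook's method in scattering theory \cite{Cook}.

\section{Background and notation}

\subsection{Rational Cherednik algebras and unitarity}
Let $W$ be a complex reflection group acting unitarily on a Hermitian space $\h$. Let $y_1,\dots,y_n$ be an orthonormal basis of $\h$ and $x_1,\dots,x_n$ the dual basis. For a point $a\in\h$ put $a_i=x_i(a)$, and let $\fm_a\subset\C[\h]$ be its maximal ideal. Let $\cS\subset W$ be the set of reflections. For $g\in\cS$ let $\alpha_g\in\h^*$ and $\alpha_g^\vee\in\h$ be a root and a coroot with $\alpha_g(\alpha_g^\vee)=2$, and define $\epsilon_g$ by $g\alpha_g=\epsilon_g\alpha_g$. Given a conjugation-invariant function $c:\cS\to\C$, the algebra $H=H_c(W,\h)$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations
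\[
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=\delta_{ij}-\sum_{g\in\cS}c_g\,\alpha_g(y_i)\,x_j(\alpha_g^\vee)\,g.
\]
The category $\cO_c(W)$ consists of the finitely generated $H$-modules on which the $y_i$ act locally nilpotently. The Euler element
\[
\eu=\sum_{i=1}^n x_iy_i-\sum_{g\in\cS}\kappa_g\,g,\qquad \kappa_g=\frac{2c_g}{1-\epsilon_g},
\]
commutes with $W$ and satisfies $[\eu,x_i]=x_i$ and $[\eu,y_i]=-y_i$. Every $N\in\cO_c(W)$ is graded by the generalized eigenspaces of $\eu$, which are finite-dimensional.

As always in the study of unitarity, we assume $c_{g^{-1}}=\overline{c_g}$. Then $x_i^*=y_i$ and $w^*=w^{-1}$ define an antilinear anti-involution of $H$ that fixes $\eu$. Our Hermitian forms are linear in the first variable. A form is \emph{contravariant} if $\langle hu,v\rangle=\langle u,h^*v\rangle$ for all $h\in H$, and a module is \emph{unitary} if it has a positive definite contravariant form. A unitary $N\in\cO_c(W)$ is the orthogonal sum of the eigenspaces of $\eu$. Taking orthogonal complements therefore shows that it is semisimple.

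For $N\in\cO_c(W)$, let $N^\dagger$ be the space of antilinear functionals on $N$ that vanish on $\fm_0^kN$ for some $k$, with the action $(hf)(v)=f(h^*v)$. This is the graded antidual of $N$. A positive definite contravariant form on $N^\dagger$ identifies $N^\dagger$ with its own graded antidual, which is $N$. So \emph{if $N^\dagger$ is unitary then so is $N$}.

\subsection{The restriction functors}\label{sec:res}
We recall the construction from \cite[Theorems 2.3 and 3.2, Section 3.5]{BE}. Let $a\in\h$ have stabilizer $W'$. Choose the basis so that $y_1,\dots,y_\ell$ span $\h'=(\h^{W'})^\perp$, and put $H'=H_c(W',\h')$. For $L\in\cO_c(W)$, the algebra $H_c(W',\h)$ acts continuously on the completion $L^{\wedge a}=\varprojlim L/\fm_a^kL$. The group $W'$ acts in the natural way. The other generators act by $x_i'=x_i-a_i$ and by operators $y_i'$ such that
\begin{equation}\label{eq:BE}
y_i'v=y_iv+\sum_{g\in\cS\setminus W'}\kappa_g\,\alpha_g(y_i)\,\alpha_g^{-1}(1-g)v\qquad\text{for }v\in L.
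\end{equation}
Here $(1-g)v$ is computed in $L$, and $\alpha_g$ is invertible on $L^{\wedge a}$ because $\alpha_g(a)\ne0$. The restriction $\Res^W_{W'}L$ is the module in the category $\cO$ of $H'$ for which
\begin{equation}\label{eq:completion}
L^{\wedge a}\ \text{ is the $(x_1',\dots,x_n')$-adic completion of }\ \Res^W_{W'}L\otimes\C[x'_{\ell+1},\dots,x'_n].
\end{equation}
Up to isomorphism it does not depend on $a$ \cite[Section 3.7]{BE}.

By \eqref{eq:completion}, $\Res^W_{W'}L\neq0$ if and only if $a\in\Supp L$, and in that case
\begin{equation}\label{eq:dim}
\dim\Supp\Res^W_{W'}L\leq\dim\Supp L-\dim\h^{W'}.
\end{equation}
Restriction is exact and transitive, and it has a biadjoint functor $\Ind^W_{W'}$ \cite{BE}, \cite{Shan}; see also \cite[Section 2.4]{LosevCat}.

\subsection{Type $B$, supports, and the Heisenberg functors}\label{sec:B}
Let $\zeta_i\in B_n$ change the sign of the $i$th coordinate. In the conventions of \cite{Griffeth} and \cite{Norton}, the relations for $B_n$ read
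\begin{equation}\label{eq:relB}
[y_i,x_j]=c\,(ij)(1-\zeta_i\zeta_j)\quad(i\ne j),\qquad
[y_i,x_i]=1-c\sum_{j\ne i}(ij)(1+\zeta_i\zeta_j)-2d\,\zeta_i .
\end{equation}
All the $\zeta_i$ act by $1$ on $(\la,\emptyset)$ and by $-1$ on $(\emptyset,\la)$.

For a partition $\tau$ of $N$, let $L(\tau)$ be the corresponding irreducible object of $\cO_{1/e}(S_N)$. In particular, $L(N)$ has trivial lowest weight. For a partition $\sigma$, the Heisenberg functor of Shan and Vasserot is the exact functor
\[
A_\sigma:\cO_{e,\ul s}(n)\to\cO_{e,\ul s}(n+e|\sigma|),\qquad
A_\sigma M=\Ind_{B_n\times S_{e|\sigma|}}^{B_{n+e|\sigma|}}\bigl(M\otimes L(e\sigma)\bigr).
\]
Here $n=0$ is allowed, and $\cO_{e,\ul s}(0)$ is the category of finite-dimensional vector spaces. The following facts are used only in Section \ref{sec:final}.

\begin{enumerate}[(F1)]
\item The support of $L=L(\ul\la)\in\cO_{e,\ul s}(n)$ is $B_n\h^{W'}$, where $W'=B_{n'}\times S_e^m$ and $n=n'+em+p$ for some $n',m,p\geq 0$. Its dimension is $m+p$. The numbers $m=m(L)$ and $p=p(L)$ are the depths of $\ul\la^t$ in the $\slinf$-crystal and the $\sle$-crystal, respectively \cite[Sections 1.1--1.2]{Losev}. In particular, $p(L)=0$ if and only if $\Res^n_{n-1}L=0$.

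\item The module $L(\tau)$ has full support if and only if $\tau_i-\tau_{i+1}<e$ for all $i\geq1$ \cite[Theorem 1.6]{Wilcox}. Hence, for $N=e$ and $N=e+1$, the only irreducible object of $\cO_{1/e}(S_N)$ without full support is $L(N)$.

\item We have $A_\pi A_\rho\cong\bigoplus_\sigma A_\sigma^{\oplus c^\sigma_{\pi\rho}}$, where the $c^\sigma_{\pi\rho}$ are the Littlewood--Richardson coefficients \cite[Section 5.2]{SV}.

\item If $L_0$ is irreducible and finite-dimensional, then $A_\sigma L_0$ has an irreducible head $\tilde a_\sigma L_0$, and $m(\tilde a_\sigma L_0)=|\sigma|$. The map $(\sigma,L_0)\mapsto\tilde a_\sigma L_0$ is a bijection onto the set of irreducible modules with $p=0$. See \cite[Section 5]{SV} and \cite[Propositions 4.3(1) and 4.4]{LosevCat}.\footnote{We label $\tilde a_\sigma$ as in \cite{LosevCat}. The operator called $\tilde a_{(m)}$ in \cite{Norton} is our $\tilde a_{(1^m)}$.}
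\end{enumerate}

\section{The defining relations force rectangles}\label{sec:fd}

This section proves Theorem \ref{thm:fd}. We first show that the $x_i$ and $y_i$ must act by zero, and then solve the relations.

\begin{proof}[Proof of Theorem \ref{thm:fd}]
Since $B_n$ is a real reflection group, $H$ contains the usual $\mathfrak{sl}_2$-triple (see \cite[Section 3]{EM}), so that
\[
\Bigl[\sum_i y_i^2,\ \sum_i x_i^2\Bigr]=2\sum_i(x_iy_i+y_ix_i)=2\sum_i(y_i^*y_i+x_i^*x_i).
\]
On a finite-dimensional unitary module the left side has trace $0$, so all $x_i$ and $y_i$ act by $0$. Conversely, if they act by $0$ on $L(\ul\la)$, then $L(\ul\la)=\ul\la$ is finite-dimensional and unitary. So we must decide when the right-hand sides in \eqref{eq:relB} vanish on $\ul\la$.

Those with $i\neq j$ vanish if and only if all the $\zeta_i$ act by the same operator. That operator commutes with $B_n$, so it is a scalar $\epsilon=\pm1$. This means that $\ul\la=(\la,\emptyset)$ and $\epsilon=1$, or $\ul\la=(\emptyset,\la)$ and $\epsilon=-1$. The remaining conditions are all conjugate to
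\[
2c\sum_{j<n}(jn)=1-2d\epsilon .
\]
The Jucys--Murphy element $\sum_{j<n}(jn)$ is diagonalizable on $\la$. Its eigenvalues are the contents of the removable boxes, and these contents are distinct. It is therefore a scalar exactly when $\la$ is a rectangle, and the scalar is then $q-r$. The condition becomes $q-r=e-s$ for $\epsilon=1$, and $q-r=s$ for $\epsilon=-1$.
\end{proof}

\section{Parabolic restriction preserves unitarity}

In Section \ref{sec:whit} we show that Whittaker vectors have finite norm and prove two estimates for them. In Section \ref{sec:model} we realize the dual of $\Res^W_{W'}L$ on Whittaker vectors, and in Section \ref{sec:limit} we pass to the limit and prove Theorem \ref{thm:main}. We deduce Theorem \ref{thm:B} in Section \ref{sec:final}. Throughout, $L$ is a unitary irreducible representation.

\subsection{Whittaker vectors and their norms}\label{sec:whit}
Write $L=\bigoplus_{j\geq0}L_j$, where $\eu$ acts on $L_j$ by $j_0+j$ for a fixed real number $j_0$. The form identifies the $H$-module $\widehat L=\prod_jL_j$ with the space of all antilinear functionals on $L$. For $a\in\h$ and $k\geq0$ put
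\[
M_a^k=\{u\in\widehat L\mid \langle u,\fm_a^kL\rangle=0\},\qquad M_a=\bigcup_kM_a^k .
\]
Equivalently, $M^k_a$ consists of the vectors killed by all monomials of degree $k$ in the operators $y_i-\overline{a_i}$. It is stable under the $y_i$, and $wM_a^k=M_{wa}^k$ for $w\in W$. Let $L^\omega\subset\widehat L$ be the space of those $u=(u_j)$ for which the sequence $\rho^j\|u_j\|$ is bounded for every $\rho>0$.

\begin{lemma}\label{lem:finite}
The space $L^\omega$ is an $H$-submodule of $\widehat L$, and $\langle u,v\rangle=\sum_j\langle u_j,v_j\rangle$ is a positive definite contravariant form on it. It contains $M_a$ for every $a$.
\end{lemma}

\begin{proof}
Since $W$ acts by isometries, for $v\in L_j$ we have
\[
\sum_i\|y_iv\|^2=\Bigl\langle\Bigl(\eu+\sum_g\kappa_gg\Bigr)v,v\Bigr\rangle=(j+O(1))\|v\|^2 .
\]
So $y_i:L_j\to L_{j-1}$ and its adjoint $x_i$ have norm $O(\sqrt j)$. This gives the first sentence.

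We prove $M_a^k\subset L^\omega$ by induction on $k$, starting from $M_a^0=0$. If $u\in M_a^k$, then the vectors $v^{(i)}=(y_i-\overline{a_i})u$ lie in $M_a^{k-1}\subset L^\omega$. For large $j$, the formula above gives
\[
\tfrac12\sqrt j\,\|u_j\|\leq\sum_i\|y_iu_j\|\leq\sum_i\bigl(|a_i|\,\|u_{j-1}\|+\|v^{(i)}_{j-1}\|\bigr).
\]
Given $\rho>0$, it follows that $\rho^j\|u_j\|\leq\frac12\rho^{j-1}\|u_{j-1}\|+1$ for all large $j$. Hence $\rho^j\|u_j\|$ is bounded.
\end{proof}

A normal operator has no nontrivial Jordan blocks, and its eigenspaces are orthogonal. The operator $y_i$ is normal up to a bounded error, so both statements hold for it up to a bounded error.

\begin{lemma}\label{lem:bounds}
For each $k$ there is a constant $C$ such that, for all $a,a'\in\h$, all $u\in M_a^k$ and $v\in M_{a'}^k$, and all $i$,
\begin{enumerate}
\item $\|(y_i-\overline{a_i})u\|\leq C\|u\|$ and $\|(x_i-a_i)u\|\leq C\|u\|$;
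\item $|a_i-a_i'|\cdot|\langle u,v\rangle|\leq2C\|u\|\|v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=y_i-\overline{a_i}$, so that $A^*=x_i-a_i$. The commutator $[A,A^*]=[y_i,x_i]$ lies in $\C W$ and does not depend on $a$. So there is a constant $K$, independent of $a$ and $i$, with
\begin{equation}\label{eq:normal}
\|A^*u\|^2\leq\|Au\|^2+K\|u\|^2\qquad\text{for all }u\in L^\omega.
\end{equation}
We claim that if $u\in L^\omega$ and $A^ku=0$ with $k\geq1$, then
\[
\|Au\|^2\leq(k-1)K\|u\|^2\qquad\text{and}\qquad\|A^*u\|^2\leq kK\|u\|^2 .
\]
The second inequality follows from the first by \eqref{eq:normal}. The first is trivial for $k=1$. For $k>1$, the inductive hypothesis applied to $Au$ gives
\[
\|Au\|^2=\langle u,A^*Au\rangle\leq\|u\|\cdot\sqrt{(k-1)K}\,\|Au\|,
\]
which proves the claim. So (1) holds with $C=\sqrt{kK}$. Part (2) follows from (1) and the identity
\[
(\overline{a_i}-\overline{a_i'})\langle u,v\rangle=\langle u,(x_i-a_i')v\rangle-\langle(y_i-\overline{a_i})u,v\rangle.\qedhere
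\]
\end{proof}

\subsection{A family of models for the restriction}\label{sec:model}
If $\h^{W'}=0$, then $W'=W$ and restriction is the identity. Otherwise choose a unit vector $b$ with stabilizer $W'$, and choose the basis in Section \ref{sec:res} so that $y_n=b$. For $t>0$ put
\[
R_t=\{u\in M_{tb}\mid y_nu=tu,\ \text{ and }y_iu=0\text{ for }\ell<i<n\}.
\]
The space $M_{tb}$ consists of the continuous antilinear functionals on $L^{\wedge tb}$, and $R_t$ consists of those that vanish on $x_i'L^{\wedge tb}$ for all $i>\ell$. By \eqref{eq:completion}, $R_t$ is thus an $H'$-module, and
\[
R_t\cong(\Res^W_{W'}L)^\dagger .
\]
We find the action of $H'$ by taking adjoints. The group $W'$ and the elements $y_1,\dots,y_\ell$ act as they do on $\widehat L$. For $i\leq\ell$, the generator $x_i$ of $H'$ acts by the adjoint of \eqref{eq:BE}, which is
\begin{equation}\label{eq:X}
X_i=x_i+\sum_{g\in\cS\setminus W'}\overline{\kappa_g\,\alpha_g(y_i)}\,(1-g^{-1})\,z_g^{-1},
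\qquad z_g=\alpha_g^*=\sum_{j=1}^n\overline{\alpha_g(y_j)}\,y_j .
\end{equation}
Here $z_g$ is inverted on $M_{tb}$, where it is the nonzero scalar $t\,\overline{\alpha_g(b)}$ plus a locally nilpotent operator. The separate terms of \eqref{eq:X} need not preserve $R_t$, but they all map it to $L^\omega$. The Euler element of $H'$ acts on $R_t$, locally finitely, by
\[
\eu'=\sum_{i\leq\ell}X_iy_i-\sum_{g\in\cS\cap W'}\kappa_gg .
\]

The two Euler elements give explicit isomorphisms between the models. Let $t^{\eu}$ be the operator on $\widehat L$ that multiplies $L_j$ by $t^{j_0+j}$. Conjugation by $t^\eu$ fixes $W$, multiplies $x_i$ by $t$, and multiplies $y_i$ by $t^{-1}$. Hence $t^\eu$ maps $M_b^k$ onto $M_{tb}^k$ and $R_1$ onto $R_t$, and $t^\eu X_i=tX_it^\eu$ on $R_1$ by \eqref{eq:X}. Conjugation by $t^{-\eu'}=\exp(-\log(t)\,\eu')$ on $R_1$ fixes $W'$ and rescales $X_i$ and $y_i$, for $i\leq \ell$, by the inverse factors. Therefore
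\[
\Phi_t=t^{\eu}\,t^{-\eu'}:R_1\longrightarrow R_t
\]
is an isomorphism of $H'$-modules.

\begin{example}
Let $c=0$ and $L=\C[\h]$, with $\|1\|=1$. Then $R_t=\C[x_1,\dots,x_\ell]\exp(tx_n)$, and $\Phi_t$ sends $f\exp(x_n)$ to $f\exp(tx_n)$. The squared norm of the latter vector is $\exp(t^2)\|f\|^2$. This explains the normalization below.
\end{example}

\subsection{The limiting form}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to show that $R_1\cong(\Res^W_{W'}L)^\dagger$ is unitary. We claim that
\begin{equation}\label{eq:form}
(u,v)=\lim_{t\to\infty}\exp(-t^2)\,\langle\Phi_tu,\Phi_tv\rangle
\end{equation}
is a positive definite contravariant form on $R_1$.

\smallskip
\noindent\emph{Step 1: the reflections outside $W'$ contribute little.}
Fix $k$, and let $u\in R_t\cap M_{tb}^k$. The following estimates hold for all large $t$, with constants independent of $t$ and $u$.

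Let $g\in\cS\setminus W'$. By Lemma \ref{lem:bounds}(1), the operator $z_g-t\,\overline{\alpha_g(b)}$ has norm $O(1)$ on $M^k_{tb}$. So $z_g^{-1}$ has norm $O(t^{-1})$ there, and \eqref{eq:X} gives
\begin{equation}\label{eq:small}
\|(X_i-x_i)u\|=O(t^{-1})\|u\|\qquad(i\leq\ell).
\end{equation}
By the definition of $R_t$,
\[
(\eu-\eu')u=t\,x_nu+\sum_{i\leq\ell}(x_i-X_i)y_iu-\sum_{g\in\cS\setminus W'}\kappa_g\,gu .
\]
We pair the three terms on the right with $u$.
\begin{itemize}
\item The first gives $t\langle u,y_nu\rangle=t^2\|u\|^2$.
\item For $i\leq\ell$, the vector $y_iu$ lies in $R_t\cap M^k_{tb}$. Its norm is at most $C\|u\|$ by Lemma \ref{lem:bounds}(1), because $b_i=0$. So the second term gives $O(t^{-1})\|u\|^2$ by \eqref{eq:small}.
\item For $g\notin W'$ we have $gu\in M^k_{tgb}$ and $gb\neq b$. So the third term gives $O(t^{-1})\|u\|^2$ by Lemma \ref{lem:bounds}(2).
\end{itemize}
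Altogether,
\begin{equation}\label{eq:euler}
\langle(\eu-\eu')u,u\rangle=\bigl(t^2+O(t^{-1})\bigr)\|u\|^2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the limit exists and is positive.}
Let $0\neq u\in R_1$ and put $u(t)=\Phi_tu$. The vector $u$ lies in a finite-dimensional $\eu'$-stable subspace $V\subset R_1$. Choose $k$ with $V\subset M_b^k$. Then $0\neq u(t)\in R_t\cap M^k_{tb}$ for all $t$.

For $v\in V$, the power series $t^\eu v=t^{j_0}\sum_jt^jv_j$ converges in norm for all $t$, by Lemma \ref{lem:finite}. So $u(t)$ is differentiable in norm. Since $\Phi_t$ commutes with $\eu'$, we get
\[
t\,\frac{d}{dt}u(t)=(\eu-\eu')\,u(t).
\]
Now \eqref{eq:euler} gives
\[
\frac{d}{dt}\log\Bigl(\exp(-t^2)\|u(t)\|^2\Bigr)=-2t+\frac2t\bigl(t^2+O(t^{-1})\bigr)=O(t^{-2}).
\]
This is integrable at infinity, so the logarithm has a finite limit. Thus $(u,u)$ exists and is strictly positive. By polarization, \eqref{eq:form} defines a positive definite Hermitian form.

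\smallskip
\noindent\emph{Step 3: the limit is contravariant.}
The form is $W'$-invariant because $\Phi_t$ commutes with $W'$. For $i\leq\ell$, the map $\Phi_t$ commutes with $X_i$ and $y_i$, and $x_i$ is adjoint to $y_i$ on $L^\omega$. Hence
\[
(X_iu,v)-(u,y_iv)=\lim_{t\to\infty}\exp(-t^2)\,\bigl\langle(X_i-x_i)u(t),v(t)\bigr\rangle .
\]
By Step 2, $\exp(-t^2)\|u(t)\|\|v(t)\|$ stays bounded as $t\to\infty$. So the limit is $0$ by \eqref{eq:small}.
\end{proof}

\subsection{Vanishing and irreducibility in type $B$}\label{sec:final}
We return to a unitary $L=L(\ul\la)\in\cO_{e,\ul s}(n)$. Theorem \ref{thm:main} lets us test $L$ against the trivial representations of symmetric groups.

\begin{lemma}\label{lem:triv}
Let $P=P_1\times S_N$ be a parabolic subgroup of $B_n$ with $N>e$. Then $\Hom(M\otimes L(N),\Res^{B_n}_PL)=0$ for every $M$ in the category $\cO$ of $P_1$.
\end{lemma}

\begin{proof}
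Number the coordinates permuted by $S_N$ from $1$ to $N$. The image of a nonzero map would contain a vector $v\ne0$ that is fixed by $S_N$ and killed by $y_1-y_2$. We compute in the rational Cherednik algebra of $S_N$, using the form provided by Theorem \ref{thm:main}:
\[
\|(x_1-x_2)v\|^2=\langle[y_1-y_2,x_1-x_2]v,v\rangle=2\Bigl(1-\frac Ne\Bigr)\|v\|^2<0 .
\]
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) is a case of Theorem \ref{thm:main}. For part (2), let $W'=B_{n'}\times S_e^m$ and $p$ be as in (F1), so that $m\geq1$. Put $R=\Res^{B_n}_{B_{n-e}\times S_e}L$. It is nonzero because $B_{n-e}\times S_e$ contains a conjugate of $W'$. It is unitary and semisimple by Theorem \ref{thm:main}.

\smallskip
\noindent\emph{Step 1: $\Res^n_{n-1}L=0$.}
Suppose that $p\geq1$. Then $P=B_{n'}\times S_e^{m-1}\times S_{e+1}$ is a parabolic subgroup containing $W'$, and $\dim\h^P=m+p-1$. So $\Res^{B_n}_PL$ is nonzero, and its support has dimension at most $1$ by \eqref{eq:dim}. Let $M\otimes L(\tau)$ be an irreducible submodule of it, where $|\tau|=e+1$. The reflection representation of $S_{e+1}$ has dimension $e\geq2$, so $L(\tau)$ does not have full support. By (F2), $\tau=(e+1)$, which contradicts Lemma \ref{lem:triv}. Thus $p=0$, that is, $\Res^n_{n-1}L=0$.

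\smallskip
\noindent\emph{Step 2: $L=\tilde a_{(1^m)}L_0$ for a finite-dimensional irreducible $L_0$.}
By Step 1 and (F4), $L=\tilde a_\sigma L_0$ with $|\sigma|=m$. If $\sigma$ has more than one column, then Pieri's rule gives a partition $\rho$ with $c^\sigma_{(2)\rho}\neq0$. By (F3), $L$ is then a quotient of $A_{(2)}A_\rho L_0$. By adjunction there is a nonzero map
\[
A_\rho L_0\otimes L(2e)\longrightarrow\Res^{B_n}_{B_{n-2e}\times S_{2e}}L,
\]
which again contradicts Lemma \ref{lem:triv}. So $\sigma=(1^m)$.

\smallskip
\noindent\emph{Step 3: $R$ is irreducible.}
Let $M\otimes L(\tau)$ be an irreducible summand of $R$. The subgroup $B_{n-e}\times\{1\}$ lies in a conjugate of $B_{n-1}$, and so does $B_{n-e-1}\times S_e$ if $n>e$. By Step 1 and transitivity, $R$ restricts to zero on these subgroups. Hence $L(\tau)$ does not have full support, and $p(M)=0$. By (F2) and (F4), $\tau=(e)$ and $M=\tilde a_\rho L_1$ for some pair $(\rho,L_1)$.

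By adjunction, the multiplicity of $M\otimes L(e)$ in $R$ is $\dim\Hom(A_{(1)}M,L)$. Since $M$ is a quotient of $A_\rho L_1$, (F3) gives
\[
\dim\Hom(A_{(1)}M,L)\leq\dim\Hom(A_{(1)}A_\rho L_1,L)=\sum_{\pi}\dim\Hom(A_\pi L_1,L),
\]
where $\pi$ runs over the partitions obtained by adding one box to $\rho$. By (F4) and Step 2, a term on the right equals $1$ if $(\pi,L_1)=((1^m),L_0)$, and equals $0$ otherwise. The partition $(1^m)$ has only one removable box. So $M=\tilde a_{(1^{m-1})}L_0$ and the multiplicity is $1$. Therefore $R\cong\tilde a_{(1^{m-1})}L_0\otimes L(e)$ is irreducible.
\end{proof}

\begin{remark}
Norton's constraints on the supports of unitary representations \cite[Corollary 1.4]{Norton} follow as well. Let $L$ be unitary, with $W'=B_{n'}\times S_e^m$ and $p$ as in (F1). Then $mp=0$ by Theorem \ref{thm:B}. Moreover, $\Res^{B_n}_{W'}L$ is nonzero, finite-dimensional and unitary. So either $n'=0$, or $n'=rq$ for a rectangle as in Theorem \ref{thm:fd}. That corollary also says that all such supports occur. This existence statement is not part of either theorem, and we do not reprove it.
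\end{remark}

\end{document}
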